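\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,slashed}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\A}{{\cal A}}
\newcommand{\nb}{\bar n}
\newcommand{\ub}{\bar u}
\begin{document}

\title{Hard-Collinear QCD Corrections and the Right-Handed Amplitude in Exclusive $B_s\to\gamma\gamma$ Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CP-even and CP-odd amplitudes of $B_s\to\gamma\gamma$ differ by the amplitude for two right-handed photons, which is suppressed by $\Lambda/m_b$. Its four-quark part has been known only at order $\alpha_s^0$, where it is local. We derive the factorized form of this amplitude and show that QCD corrections make it non-local and logarithmically enhanced. The logarithm is calculated for the full basis $O_1,\dots,O_8$ with exact charm-mass dependence, and the terms $\alpha_s^n\ln^{2n-1}(m_b/\Lambda)$ are summed into an error function. In the heavy quark limit the first correction is therefore of order $\sqrt{\alpha_s}$. We also obtain the first such logarithm in the left-handed charm-loop amplitude. For physical masses the new terms change the right-handed amplitude by about 10\% and the rate by about 1\%.
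\end{abstract}
\maketitle

Radiative $B$ decays test the flavor sector of the Standard Model at the loop level. The inclusive mode is now measured to be
\begin{equation}
Br(B\to X_s\gamma)=(3.49\pm0.19)\times10^{-4},
\end{equation}
and it has been calculated at NNLO with exact charm-mass dependence \cite{BSG}. For $B_s\to\gamma\gamma$ the Belle limit is $3.1\times10^{-6}$ \cite{BELLE}. Chang, Lin and Yao \cite{CLY} summed the leading logarithms of $m_W/m_b$ in this decay (see also \cite{HI}). They found a branching ratio of $5\times10^{-7}$, and observed that QCD moves the ratio $|M^+|^2/|M^-|^2$ of the CP-even and CP-odd rates from $0.38$ to $0.80$.

Later work treated the hadronic matrix elements by an expansion in $\Lambda/m_b$, where $\Lambda$ is a hadronic scale. At leading power both photons from a $b\bar s$ meson are left-handed, and the amplitude factorizes \cite{BB,DGS}. Shen, Wang and Wei \cite{SWW} summed its logarithms of $m_b/\Lambda$ at NLL accuracy and added the lowest-order power corrections. Soft-gluon emission from the quark loops was studied in \cite{QIN,BBM}; at first order in $\Lambda/m_b$ it affects only left-handed photons \cite{QIN}.

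A departure of $|M^+/M^-|$ from unity, however, requires right-handed photons. For their amplitude Refs.~\cite{BB,SWW,QIN} still use the one-loop diagram of Ref.~\cite{CLY}, in which both photons leave a quark loop. Bosch and Buchalla \cite{BB} showed that the $O(\alpha_s)$ corrections to that diagram have no infrared logarithm beyond those in the decay constant $f_{B_s}$.

We shall show that another class of diagrams does give logarithms at the same power. In these the quark loop emits one photon and an energetic gluon, and the second photon comes from the strange quark. That $b\to s\gamma g$ is a source of right-handed photons was pointed out for $B\to X_s\gamma$ and $B\to K^*\gamma$ by Grinstein {\it et al.} \cite{GGLP}. In $B_s\to\gamma\gamma$ the effect can be calculated and resummed, with the result given in Eq.~(\ref{main}). We make the assumptions on which the leading-power formula also rests: the relevant momentum regions are those of soft-collinear effective theory, and hard quark loops may be treated perturbatively.

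We use the Hamiltonian and the operator labels of Ref.~\cite{CLY},
\begin{equation}
H_{eff}=-\frac{G_F}{\sqrt2}V_{ts}^*V_{tb}\sum_{i=1}^8C_iO_i ,
\end{equation}
where $O_2=(\bar sc)_{V-A}(\bar cb)_{V-A}$ and $O_7\propto\bar s\sigma^{\mu\nu}(m_sP_L+m_bP_R)bF_{\mu\nu}$. The decay amplitude is $M^+F_{\mu\nu}F^{\mu\nu}+iM^-F_{\mu\nu}\tilde F^{\mu\nu}$. Helicity amplitudes are defined by
\begin{equation}
M^\pm=\pm\frac{\sqrt2\,\alpha G_F}{6\pi}f_{B_s}V_{ts}^*V_{tb}\,\A_\pm ,\qquad \A_\pm=\A_L\mp\A_R .
\end{equation}
We write $M=m_{B_s}$, set $m_b=M$ in power-suppressed terms, and count $m_s\sim\Lambda$.

The $m_b$ part of $O_7$ emits a left-handed photon, and the two photons from a spinless meson have equal helicity. By parity, the contributions of $O_7$ are therefore exactly
\begin{equation}
\A_L^{(7)}=-C_7T,\qquad \A_R^{(7)}=-\frac{m_s}{m_b}C_7T ,
\label{o7}
\end{equation}
which is the familiar rule of Ref.~\cite{AGS}. The form factor $T$ equals $M\int d\omega\,\phi_+(\omega)/\omega$ at lowest order, where $\phi_\pm$ are the two-particle distribution amplitudes of the meson \cite{GN}. The model of Ref.~\cite{CLY} has $T=M/\bar\Lambda$ with $\bar\Lambda=M-m_b$.

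To describe the quark loops, let $z_q=m_q^2/m_b^2$ and
\begin{equation}
F(z)=4z\Theta^2,\qquad \Theta=\arcsin\frac1{2\sqrt{z-i0}},\qquad \sigma(u)=4-(4-2u)F(1/u).
\end{equation}
For the light quarks $F(0)=0$. We also need
\begin{equation}
c_u=c_d=C_4-C_6,\qquad c_c=C_2+C_4-C_6,\qquad c_s=c_b=C_3+C_4-C_6 ,
\end{equation}
and the coefficients $c_q'$ obtained from these by $C_2\to C_1$, $C_3\leftrightarrow C_4$, $C_6\to C_5$. With $Q_q$ the quark charges, Eqs.~(17) and (18) of Ref.~\cite{CLY} give the one-loop terms
\begin{align}
\A_R^{(0)}&=\tfrac32h_\gamma,\qquad \A_L^{(0)}=\A_R^{(0)}+(C_5+N_cC_6)\left(\tfrac{\pi^2}9-\tfrac43\right),\nonumber\\
h_\gamma&=\sum_qQ_q^2(c_q+N_cc_q')[1-F(z_q)]+Q_b^2(C_5+N_cC_6)\,\sigma(1).
\label{tree}
\end{align}

Our first task is to find all the operators which contribute to $\A_R$ at this power, at any order in $\alpha_s$. We adapt the counting by dimension and boost invariance of Beneke and Feldmann \cite{BF}, and combine it with conservation of angular momentum. Let $k_1=Mn/2$ and $k_2=M\nb/2$ be the photon momenta, with $n\cdot\nb=2$, and let $\lambda=(\Lambda/M)^{1/2}$.

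Once virtualities $M^2$ are integrated out, an operator contains the static $b$ field, possibly some soft light fields, and one product $O_{hc}$ of gauge-invariant fields along each photon. Consider the direction $n$. Integrating out the hard-collinear virtualities $M\Lambda$ turns $O_{hc}$ into $O_cO_s$. Here $O_c$ creates the photon, either directly or through its hadronic component, and $O_s$ consists of soft fields on the light ray $n$.

To each factor in these products we assign a twist $\tau$ and an angular momentum $j$ along the photon. The twist is the dimension of the factor after it has been made boost invariant by powers of $\nb\cdot\partial$ (energetic fields) or $n\cdot\partial\sim\omega$ (soft fields). For a soft field, $j$ is the angular momentum that it feeds into the jet. The values of $(\tau,j)$ are as follows. Transverse gauge fields and derivatives have $(1,\pm1)$, and their small components have $(2,0)$. A factor $m_s$ has $(1,0)$. Energetic quark fields have $(1,\pm\frac12)$, and the two components of a soft quark field have $(1,\pm\frac12)$ and $(2,\mp\frac12)$. The field $\bar s_L$ takes the lower signs. Hence $\delta\equiv\tau-j$ obeys
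\begin{equation}
\delta\ge0\ \ \mbox{for any factor},\qquad \delta\ge\tfrac12\ \ \mbox{for a quark field},\qquad \delta=\tfrac32\ \ \mbox{for }\bar s_L .
\label{defect}
\end{equation}

The hard coefficient supplies $M^{-\tau_{hc}}$. The second matching coefficient depends only on products $M\omega$, so it supplies $(M\omega)^{(\tau_{hc}-\tau_s-\tau_c)/2}$. The remaining matrix elements do not depend on $M$. For a right-handed photon $j_{hc}+j_s=j_c=1$. Relative to a photon emitted at the hard vertex, this direction thus costs a factor $\lambda^N$ with
\begin{equation}
N=\tau_{hc}+\tau_s+\tau_c-2=\sum\delta ,
\label{count}
\end{equation}
where the sum runs over all factors of $O_{hc}$, $O_s$ and $O_c$. In addition, a soft quark field at the hard vertex costs $\lambda^3$, and a soft derivative or $m_s$ there costs $\lambda^2$. For a left-handed photon the sign of $j$ in $\delta$ is reversed. The leading amplitude $\A_L\sim M/\Lambda$ then has total exponent 1, so an amplitude of order unity has total exponent 3.

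Both matching steps conserve chirality apart from factors of $m_s$. If the $\bar s_L$ of the weak operator belongs to $O_{hc}$, then $O_cO_s$ contains either $\bar s_L$ or $m_s\bar s_R$. Equations (\ref{defect}) and (\ref{count}) give $N\ge3$. Equality requires $\delta=0$ for every other factor, which excludes further quark fields. The bosonic operator $O_c$ is then a color singlet of twist one, namely the photon field. The possibilities with total exponent 3 are therefore:

(i) the local operator with a soft $\bar s_L$ and both photons at the hard vertex;

(ii) one photon at the hard vertex, recoiling against a hard-collinear $\bar s_L$ with positive-helicity gluons and derivatives, which absorbs the spectator and becomes a pointlike photon;

(iii) $m_s$ times the mirror image of the leading-power operator.

In case (ii) the spin of the $b$ quark requires $j_{hc}-1=\pm\frac12$, so the quark cannot be alone. A transverse derivative acting on the whole of $O_{hc}$ only produces a soft momentum and costs another $\lambda^2$. At least one gluon must therefore be present, and (ii) begins at order $\alpha_s$.

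The list contains no photon distribution amplitude, no soft form factor and no soft function with fields on both light rays. A logarithmic endpoint divergence needs a neighboring region of the same power. The convolutions in (ii) can thus diverge only for $\omega\to\infty$, where they join (i).

We now calculate (ii). Let $\epsilon_{1,2}$ be the transverse polarization vectors of the outgoing right-handed photons, complex conjugation being understood. They satisfy $\epsilon_i^2=0$ and $\epsilon_1\cdot\epsilon_2=-1$. For a gluon of momentum $k$ define
\begin{equation}
u=1-\ub=\frac{\nb\cdot k}M,\qquad W^\mu=\epsilon_2^\mu-\frac{k\cdot\epsilon_2}{uM}\,\nb^\mu .
\end{equation}
The vertex $b\to s\gamma g$ follows from the $b\to s\gamma\gamma$ loop, Eq.~(7) of Ref.~\cite{CLY}. One replaces a factor $eQ_q$ by $gT^a$ and drops the terms with a closed color trace. When the bosons are on shell and the photon is right-handed, the three tensors in that equation all reduce to $uW^\mu\,\bar sP_Rb$. The parameter integrals defined there obey $2uM^2I_{11}=F-1$ and $2m_q^2I_{00}=F$, with $F=F(z_q/u)$. The two vertices are then
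\begin{equation}
\kappa e^2h_\gamma\,(\epsilon_1\cdot\epsilon_2)\,\bar sP_Rb\qquad\mbox{and}\qquad \kappa eg\,h(u)\,W^\mu\,\bar sT^aP_Rb ,
\label{vert}
\end{equation}
with a common constant $\kappa$ and
\begin{equation}
h(u)=\sum_qQ_qc_q\,[1-F(z_q/u)]+Q_bC_5\,\sigma(u).
\label{h}
\end{equation}
The dipole operators do not enter $h$, because the photon or gluon leaving their vertex is left-handed.

Off-shell terms in the vertex may be omitted. Those which cancel the adjacent quark or gluon propagator leave scaleless or power-suppressed integrals. The same holds for terms proportional to $k^\mu$, by the Ward identity.

Let $l$ be the spectator momentum and $\omega=n\cdot l$. For later use we give the photon a virtuality $k_1^2=-Q^2$ with $Q^2\ll M^2$. We put
\begin{equation}
P=k_1-l,\qquad p=P-k,\qquad D=-P^2=Q^2+M\omega,\qquad a=\frac{\alpha_sC_F}{4\pi}=\frac{\alpha_s}{3\pi}.
\end{equation}
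The strange quark absorbs the gluon either before it emits the photon (diagram $A$) or afterwards (diagram $B$). From here on $\bar s$ denotes the spectator spinor and $b$ the right-handed part of the $b$ spinor. The sum of the two diagrams is
\begin{align}
&-i\kappa e^2Q_sg^2C_F\int\!\frac{d^dk}{(2\pi)^d}\,h(u)\,\bar s\left[\frac{\s\epsilon_1(\s P+m_s)\s W}{P^2}-\frac{\s W(\s k+\s l-m_s)\s\epsilon_1}{(k+l)^2}\right]\frac{\s p+m_s}{k^2p^2}\,b\nonumber\\
&\qquad\equiv\kappa e^2Q_s\,a\int_0^1du\,h(u)\,(X_A+X_B).
\label{loop}
\end{align}
We integrate over $n\cdot k$ by taking the pole at $p^2=0$. With boldface for Euclidean transverse vectors and ${\bf r}={\bf p}+\ub\,{\bf l}$, this gives
\begin{equation}
\int\!\frac{d^dk}{(2\pi)^d}\frac1{k^2p^2}\to\frac i{16\pi^2}\int_0^1\!du\int\!\frac{d^2r}\pi\frac1{{\bf r}^2+u\ub D},\qquad (k+l)^2\to-\frac{{\bf p}^2+u\ub Q^2}{\ub}.
\end{equation}
In $2-2\varepsilon$ dimensions the transverse integral equals $\ell-\ln u\ub$, where $\ell=1/\varepsilon+\ln(\mu^2/D)$. Below, the sign $\simeq$ means that non-logarithmic terms are dropped.

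The Dirac algebra is done with $\Pi_+=\s n\s{\nb}/4$, $\Pi_-=\s{\nb}\s n/4$ and $b_\pm=\Pi_\pm b$. Acting on right-handed spinors,
\begin{equation}
\s n\s\epsilon_1=\s{\nb}\s\epsilon_2=0,\qquad \s\epsilon_2\s\epsilon_1=-2\Pi_+,\qquad \s\epsilon_1\s\epsilon_2=-2\Pi_- .
\label{dirac}
\end{equation}
On left-handed spinors the same relations hold with $\epsilon_1\leftrightarrow\epsilon_2$.

For diagram $A$ define $\epsilon_2'=\epsilon_2-(P\cdot\epsilon_2)\nb/M$, which is orthogonal to $P$, and write $P=Mn'/2+P^2\nb/(2M)$. The average over the direction of ${\bf r}$ gives
\begin{equation}
\s W(\s p+m_s)\to\s\epsilon_2'\left(\frac{\ub M}2\s n'+m_s\right)+\frac{{\bf r}^2}{2u\ub M}\,\s\epsilon_2\s{\nb}.
\label{avg}
\end{equation}
The last term annihilates $b$, and the rest acts as $\s\epsilon_2'(\ub\s P+m_s)$. To first order in $m_s$ we have $(\s P+m_s)\s\epsilon_2'(\ub\s P+m_s)=-\s\epsilon_2'(\ub P^2+um_s\s P)$. Therefore
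\begin{equation}
X_A\simeq\ell\left[2\ub\,\bar sb_--u\,\frac{m_sM}D\,\bar s\s nb\right].
\label{XA}
\end{equation}

In diagram $B$ the Dirac equation of the spectator turns the numerator, including its sign, into $N_B=-\bar s(\s W\s k+2W\cdot l)\s\epsilon_1(\s p+m_s)b$. Expanding $k$ in the basis $n,\nb,\epsilon_1,\epsilon_2$, one finds
\begin{align}
\s W\s kP_R&=\left[\frac{uM}2\s\epsilon_2\s n+2k\cdot\epsilon_2\,(\Pi_+-\Pi_-)+\frac{(k\cdot\epsilon_2)^2}{uM}\s{\nb}\s\epsilon_1\right]P_R,\nonumber\\
\s W\s kP_L&=\frac{k^2}{2uM}\,\s\epsilon_2\s{\nb}P_L .
\label{Wk}
\end{align}
Moreover $\s\epsilon_1\s pb=2(p\cdot\epsilon_1)b_-+{\bf p}^2\s\epsilon_1\s{\nb}b_+/(2\ub M)$. The terms with $W\cdot l$ and $m_s$ do not contribute through order $\lambda^2$, and
\begin{equation}
N_B=-uM(p\cdot\epsilon_1)\,\bar s\s\epsilon_2\s nb_--2{\bf p}^2\left[\bar sb_-+\frac u{\ub}\,\bar sb_+\right].
\end{equation}
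The first term has a convergent integral. It gives $-\ub\,(l\cdot\epsilon_1/\omega)\,\bar s\s\epsilon_2\s nb_-$ at $Q^2=0$ and falls off for $Q^2\gg M\omega$. The second term gives
\begin{equation}
X_B\simeq\left[2u\,\bar sb_++2\ub\,\bar sb_-\right]\left(\ell-\ln u\ub-\frac{Q^2}{M\omega}\ln\frac D{Q^2}\right).
\label{XB}
\end{equation}
The last term in parentheses lies between $-1$ and $0$. The limit $Q^2\to0$ is thus smooth, as the operator analysis requires.

The meson matrix element is taken with the projector $(1+\s v)(\phi_+\s{\nb}+\phi_-\s n)\gamma_5$, where $v=(n+\nb)/2$ \cite{GN}. In units of the local matrix element of $\bar sb$ it sends $\bar sb_\pm\to\phi_\pm/2$ and $\bar s\s nb\to-\phi_+$. Interchanging the photons doubles Eq.~(\ref{loop}). Comparison with Eqs.~(\ref{tree}) and (\ref{vert}) then gives an overall factor $-3Q_s=1$.

The poles of Eqs.~(\ref{XA}) and (\ref{XB}) have the form of operators (i) and (iii). They cancel against the hard region, which replaces $\ell$ by $\ln(M^2/D)$. For real photons we obtain
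\begin{equation}
\Delta\A_R\simeq a\int_0^\infty\!d\omega\,\ln\frac M\omega\int_0^1\!du\,h(u)\left[u\,\phi_+(\omega)+2\ub\,\phi_-(\omega)+u\,\frac{m_s}\omega\,\phi_+(\omega)\right].
\label{oneloop}
\end{equation}
This is the whole large logarithm at order $\alpha_s$, apart from those already in $f_{B_s}$ and $T$. Indeed, only (i) and (iii) have tree-level matrix elements, so only their coefficients can absorb a pole, and both poles are fixed by the calculation above. Diagrams with an additional soft gluon have no independent pole and hence no further $\ln M$.

Lorentz invariance provides a check. A very heavy loop quark gives $h\propto u$, and the vertex becomes local. Its pole at $m_s=0$ must then be proportional to $\bar sb=\bar sb_++\bar sb_-$. This is so, because $\int_0^1u^2du=\int_0^12u\ub\,du$.

To logarithmic accuracy Eq.~(\ref{oneloop}) involves two moments of $h$,
\begin{align}
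H&=\int_0^1\!du\,(2-u)h=\sum_qQ_qc_q\left[\tfrac32-2G_0(z_q)+G_1(z_q)\right]+1.167\,Q_bC_5,\nonumber\\
H_1&=\int_0^1\!du\,u\,h=\sum_qQ_qc_q\left[\tfrac12-G_1(z_q)\right]+0.590\,Q_bC_5 ,
\label{H}
\end{align}
where $G_n(z)=\int_0^1du\,u^nF(z/u)$. The two numerical constants follow from the series $F(1/u)=1+u/12+u^2/90+u^3/560+\cdots$. The substitution $u=4z\sin^2\theta$ turns $F$ into $\theta^2/\sin^2\theta$. With $y=e^{2i\Theta}$ one then finds
\begin{align}
G_0&=8z\left[-\tfrac i3\Theta^3+\Theta^2\ln(1-y)-i\Theta\,{\rm Li}_2(y)+\tfrac12{\rm Li}_3(y)-\tfrac12\zeta(3)\right],\nonumber\\
G_1&=4z\left[(1-2z)\Theta^2+\Theta\cot\Theta-\tfrac12\right].
\end{align}
For $z<\frac14$ one has $\Theta=\frac\pi2+\frac i2\ln\frac{1+\beta}{1-\beta}$ with $\beta=\sqrt{1-4z}$. Both $G_n$ vanish at $z=0$, so massless loops cause no difficulty.

We turn to higher orders, and first set $m_s=0$. It would be incorrect simply to evolve the factors in Eq.~(\ref{oneloop}). Radiative corrections give the distribution amplitudes a tail which falls only like $1/\omega$ \cite{LN}, and the $\omega$ integral then diverges. This is the overlap of (ii) with (i) noted above. Divergences of this kind are common beyond leading power \cite{LIU}.

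We avoid the divergence by giving both photons the virtuality $-Q^2$ and differentiating with respect to $t=\ln(M^2/Q^2)$. For $Q^2\ll M^2$ the hard coefficients do not depend on $Q^2$, so operator (i) drops out. The overlap drops out with it, and $d\A_R/dt$ is a convergent convolution of hard, hard-collinear and soft functions of type (ii).

Take $M\Lambda\ll Q^2\ll M^2$. The three functions are free of large logarithms at the scales $M$, $Q$ and $\mu_s=Q^2/M$, respectively. Since $\mu_s\gg\Lambda$, the soft operators reduce to the local current which defines $f_{B_s}$. Each order of $\A_R$ in $\alpha_s$ is then a polynomial in $t$, and the sum of these polynomials at $t=0$ is $\A_R^{(0)}+O(\alpha_s)$. At lowest order Eqs.~(\ref{XA}) and (\ref{XB}) give $d\A_R/dt=aH$.

The double logarithms come from the cusp terms of the anomalous dimensions. Soft gluons see every operator of type (ii) as one triplet Wilson line along $n$, joined to the $b$ quark. The cusp terms are therefore common to all these operators. They are $-\Gamma\ln(\mu/M)$ for the hard coefficients \cite{HARD} and $-\Gamma\ln(\mu/\mu_s)$ for the soft light-ray operators \cite{LN,SOFT}, with $\Gamma=4a$ at one loop. The remaining terms, including operator mixing, give single logarithms. Evolving both factors to $\mu=Q$, we find
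\begin{align}
\frac{d\A_R}{dt}&=aH\exp\left[-\int_Q^M\frac{d\mu}\mu\,\Gamma\ln\frac M\mu-\int_{\mu_s}^Q\frac{d\mu}\mu\,\Gamma\ln\frac\mu{\mu_s}\right](1+\cdots)\nonumber\\
&=aH\,e^{-at^2}\left[1+O(\alpha_s,\ \alpha_st,\ \alpha_s^2t^3)\right],
\label{rg}
\end{align}
where now $\alpha_s=\alpha_s(M)$. Each integral contributes $at^2/2$. The error terms include the running of the coupling.

We integrate Eq.~(\ref{rg}) from $t=0$ to $t=L\equiv\ln(M/\Lambda)$. Because $\int_0^\infty a\,t^me^{-at^2}dt\propto a^{(1-m)/2}$, the error terms contribute at most $O(\alpha_s)$. The remaining range $Q^2<M\Lambda$ also contributes only $O(\alpha_s)$, since the limit $Q^2\to0$ is smooth.

The terms proportional to $m_s$ have convergent $\omega$ integrals from the start. Operators (ii) and (iii) have the same cusp term, so the double logarithms of these terms form the factor $e^{-aL^2}$ already contained in $T$. The omitted single logarithms are of size $(aL)^2e^{-aL^2}\le a$. Collecting everything, we arrive at
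\begin{equation}
\boxed{\;\A_R=\frac32h_\gamma+H\sqrt{\frac{\alpha_s}{12}}\;{\rm erf}\!\left(L\sqrt{\frac{\alpha_s}{3\pi}}\right)+\frac{m_s}{m_b}\,T\left[-C_7+\frac{\alpha_s}{3\pi}LH_1\right]+O(\alpha_s)\;}
\label{main}
\end{equation}
up to higher powers of $\Lambda/M$. The remainder is not enhanced by $L$.

The terms with $H$ and $H_1$ are absent from Refs.~\cite{CLY,BB,SWW,QIN}. The first of them expands as $H(aL-a^2L^3/3+\cdots)$. As $M\to\infty$ it tends to $H\sqrt{\alpha_s/12}$, independently of the shape of $\phi_\pm$. In that limit it is the complete first correction to $\A_R^{(0)}$, and it is parametrically larger than the two-loop hard correction. Error functions have appeared before in resummation at subleading power for event shapes \cite{MSVZ}, and expansions in $\sqrt{\alpha_s}$ for jet observables \cite{LT}.

The same diagrams give the first logarithm in the power correction to $\A_L$ from $O_1$ and $O_2$. Here we take $m_s=0$ and $m_c\sim M$, so that the charm loop is always hard. The two-loop $b\to s\gamma$ amplitude is infrared finite and shifts the coefficient of $T$ \cite{DGS}. The only hard pole left at order $\alpha_s$ is again that of the local operator.

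By parity we may keep $\epsilon_{1,2}$ and let $b$ be left-handed. Only the last term of Eq.~(\ref{avg}) now survives, and $X_A\simeq2\ell\,\bar sb_+$. The Dirac equation gives $(l\cdot\epsilon_2)\,\bar s\s\epsilon_1\s nb=2\omega\,\bar sb_-$. With the second line of Eq.~(\ref{Wk}) this leads to $N_B=-2\ub\,(k^2/u+M\omega)\,\bar sb_-$, and so
\begin{equation}
X_B\simeq-\frac{2\ub}u\left[\frac1\varepsilon+\ln\frac{\mu^2}{Q^2}-\ln\frac D{Q^2}\right]\bar sb_-=-\frac{2\ub}u\,\ell\;\bar sb_- .
\end{equation}
The collinear logarithm $\ln Q^2$ cancels between the two terms. Hence
\begin{align}
\Delta\A_L&\simeq aQ_cC_2\int\!d\omega\,\ln\frac M\omega\int_0^1\!du\,[1-F(z_c/u)]\left[\phi_+-\frac{\ub}u\,\phi_-\right]\simeq aLH_L,\nonumber\\
H_L&=Q_cC_2\left[5-2G_0-F-2\Theta\cot\Theta\right]_{z=z_c}.
\label{left}
\end{align}
We have used $\int_0^1[1-F(z/u)]\,du/u=F+2\Theta\cot\Theta-3$. We claim Eq.~(\ref{left}) only at this order and only for a massive loop. For a massless loop the integral diverges at $u=0$, where the soft-gluon region of Ref.~\cite{QIN} takes over.

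To show the size of the new terms we keep the inputs of Ref.~\cite{CLY}: $M=5.37$ GeV, $m_b=4.8$ GeV, $m_c=1.5$ GeV, $T=M/\bar\Lambda=9.42$ and
\begin{equation}
C_{1,\dots,7}=-0.222,\ \ 1.09,\ \ 0.010,\ \ -0.023,\ \ 0.007,\ \ -0.028,\ \ -0.301 .
\end{equation}
We add $\alpha_s=0.21$, $m_s/m_b=1/54$ and $L=\ln(M/\bar\Lambda)=2.24$. At $z_c=0.0977$ the loop functions are $F=0.536+1.285i$, $G_0=1.229+0.781i$ and $G_1=0.555+0.555i$. They give
\begin{equation}
H=-0.30-0.74i,\qquad H_1=-0.04-0.41i,\qquad H_L=0.27-0.29i .
\end{equation}
The factor multiplying $H$ in Eq.~(\ref{main}) is $0.048$. The results are shown in Table~\ref{tab}, whose first row is close to the ratio $0.80$ of Ref.~\cite{CLY}. The new terms shift $\A_R$ by $-0.015-0.039i$, about 10\% of its modulus. The relative phase of the two CP amplitudes changes by a similar fraction.

\begin{table}[t]
\caption{The right-handed amplitude, the ratio and relative phase of the CP amplitudes, and the rate normalized to the first row. The entries illustrate the formulas at fixed inputs and carry no error estimate.}
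\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\A_R$ & $|M^+|^2/|M^-|^2$ & $\arg(\A_-/\A_+)$ & rate\\ \hline
lowest order, $m_s=0$ & $0.117-0.375i$ & $0.81$ & $-13.7^\circ$ & $1$\\
with the $m_s$ term of Eq.~(\ref{o7}) & $0.170-0.375i$ & $0.75$ & $-13.4^\circ$ & $1.002$\\
with Eqs.~(\ref{main}) and (\ref{left}) & $0.155-0.414i$ & $0.76$ & $-14.9^\circ$ & $1.014$
\end{tabular}
\end{ruledtabular}
\end{table}

The color structure of the correction deserves a remark. As stressed in Ref.~\cite{CLY}, the local term is reduced by a cancellation in $N_cC_1+C_2=0.42$. The new term is governed by $C_2$ alone and escapes this cancellation. The part of $\A_R$ proportional to $V_{ub}$ follows from Eq.~(\ref{main}) on moving $C_1$ and $C_2$ from the charm loop to the up loop. Then $H\approx C_2$, and the local term is increased by about 19\%. This part is relevant to the direct CP asymmetry of $B_d\to\gamma\gamma$ \cite{BB}.

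Two limitations should be kept in mind. First, we have not calculated the $O(\alpha_s)$ remainder of Eq.~(\ref{main}), which needs the two-loop hard coefficients and a three-particle distribution amplitude. At the physical $b$ mass it may be comparable to the logarithm, for a change of $L$ by one unit changes the new term by about 40\%. Second, the uncertainty of the branching ratio is dominated by $T$, and our calculation does not reduce it.

In conclusion, the amplitude which distinguishes $M^+$ from $M^-$ factorizes at order $\Lambda/m_b$ in terms of $B_s$ distribution amplitudes, but it is not local. We have obtained its leading logarithms of $m_b/\Lambda$ to all orders for the full operator basis. They amount to a correction of order $\sqrt{\alpha_s}$ in the heavy quark limit.

\end{document}
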